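\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Commuting projector Hamiltonians for\\ three-dimensional topological insulators}
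\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider electrons on the cubic lattice, with finitely many orbitals per site and the usual on-site actions of the charge $Q$ and of time reversal $T$, where $T^2=(-1)^Q$. We construct a periodic Hamiltonian with both symmetries which is a sum of commuting projections, each acting on at most four sites. We prove that it describes a strong topological insulator in the following sense: its ground state on the three-torus is unique and locally determined, and its magnetoelectric angle is $\theta=\pi$. In particular, no symmetric gapped path joins it to an atomic or Mott insulator. Such models were known in two dimensions and for bosons, and they do not exist for free electrons. The construction rests on a real form of the T-Pfaffian category in which the electron is quaternionic.\\

\noindent{\em Keywords:} topological insulator, commuting projector Hamiltonian, T-Pfaffian, skein module, surface Hall conductance
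\end{abstract}

\section*{Introduction}

A lattice Hamiltonian is called a {\it commuting projector Hamiltonian} if it is a sum of mutually commuting orthogonal projections of bounded range. Its spectrum consists of integers, so it has a gap in every volume, and its ground states can be studied by algebraic means. A basic question about a gapped phase is whether it contains such a Hamiltonian, with finite-dimensional sites and with the symmetries acting site by site.

Consider electrons in three dimensions with conserved charge and time reversal symmetry. An insulator without topological order then has a {\it magnetoelectric angle} $\theta\in\{0,\pi\}$. This means that the Hall conductance of a non-degenerate gapped surface lies in $\frac{\theta}{2\pi}+\Z$ (\cite{QHZ08,EMV09}). The insulators with $\theta=\pi$ are the {\it strong topological insulators}, first found in band theory (\cite{FKM07}). There are good reasons to doubt that they have commuting projector models. Free electron models of this kind do not exist (\cite{Re17}). Moreover, two-dimensional commuting projector models have zero Hall conductance (\cite{KF20}), whereas a time reversal domain wall in a strong topological insulator carries an odd one.

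We show that a commuting projector model with $\theta=\pi$ nevertheless exists. It acts on an ordinary electronic Fock space, and each of its terms commutes with both symmetries (Theorem~\ref{thm:model}). Its ground state on the torus is unique (Theorem~\ref{thm:unique}) and is determined locally by the projections (Proposition~\ref{prop:lto}). The main result, Theorem~\ref{thm:angle}, concerns an arbitrary gapped surface with Hall conductance $\sigma$. It states that the operators which insert a flux quantum through the two cycles of the surface commute up to the factor
\[ -e^{-2\pi i\sigma}. \]
For a two-dimensional system the factor is $e^{-2\pi i\sigma}$, and the extra sign is $e^{i\theta}$. Hence a non-degenerate surface has half-integer Hall conductance, and a time reversal invariant gapped surface is degenerate. It follows that the model cannot be deformed symmetrically into an atomic or Mott insulator (Theorem~\ref{thm:nontrivial}). We identify the phase by its angle. We do not construct a gapped path to a particular band insulator.

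The main algebraic input is a real form of the T-Pfaffian anyon theory of \cite{BNQ13,CFV14}. If the charge of the anyons is recorded in $\frac14\Z$, then the theory is generated by one object whose braiding satisfies $c+c^{-1}=\sqrt2$. As this relation is real, complex conjugation is a strict involution of the category. This makes time reversal act site by site, and it forces the electron to be a Kramers doublet.

The paper has five sections. Section~\ref{sec:1} introduces the category and its real form. In Section~\ref{sec:2} we build a Walker--Wang model with infinitely many labels and identify its transparent fermion with the lattice electron, which leaves six labels. Section~\ref{sec:3} determines the ground state, and in Section~\ref{sec:4} we compute the angle. Section~\ref{sec:5} contains the consequences for deformations and some open problems.\\

Potter and Vishwanath asked which symmetry protected phases have commuting projector models, and they suggested that certain intrinsically fermionic ones do not (\cite{PV15}). For their application to localization they also require the projections to label all excited states, which we do not. Models for two-dimensional topological insulators were found by Son and Alicea (\cite{SA19}); see also \cite{Me19,W-G21}. In three dimensions, Chen, Fidkowski and Vishwanath placed the T-Pfaffian on the surface of a Walker--Wang spin model (\cite{CFV14,WW12}). There the electron is an emergent particle, coupled to a deconfined $\Z/2$ gauge field in the bulk.

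The work closest to ours is that of Wang and Cheng (\cite{WC22}). They decorate Walker--Wang models with $\mathrm U(1)$ charges and obtain a model for the {\it bosonic} topological insulator. We use their way of placing charges on vertices, as well as their cluster charges, which go back to \cite{LBKS11}. Identifying an emergent fermion with a physical one is known as fermion condensation (\cite{ALW19}), and related state sums appear in \cite{TKBB23}. To our knowledge, the three-dimensional electronic problem had remained open. On the analytic side, we adapt to surfaces the flux insertion method of \cite{HM15} and of Bachmann, Bols, De Roeck and Fraas (\cite{BBDF21}).

\tableofcontents

\subsection*{Notation and terminology}

Let $\Lambda=(\Z/L)^3\subset\T^3=(\R/L\Z)^3$, where $L$ is a multiple of $16$. We use the maximum metric, and $|x_j|$ is the distance of a coordinate from $0$. Vertices, edges and plaquettes are denoted $v,l,p$. Edges point in the positive coordinate directions.

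Each vertex carries the Fock space $\cF_v=\bigwedge\C^{2r}$ with number operator $n_v$. We order the vertices and identify the total Fock space with $\cF=\bigotimes_v\cF_v$. The {\it charge} is $Q=\sum_vn_v$. {\it Time reversal} $T=\bigotimes_vT_v$ is the second quantization of an antiunitary map of $\C^{2r}$ with square $-1$. An operator is {\it symmetric} if it commutes with $Q$ and $T$. It is {\it supported in} $S\subseteq\Lambda$ if it is a polynomial in the creation and annihilation operators at $S$.

In a unitary ribbon category, $\bar a$ is the dual of $a$, $d_a>0$ is its dimension, and $c_{a,b}$ is the braiding. An object is {\it transparent} if its monodromy $c_{b,a}c_{a,b}$ with every object is trivial.

\section{A real form of the T-Pfaffian category}\label{sec:1}

In this section we collect the algebraic data of the model. The important points are the involution $\tau$ and the sign in Proposition~\ref{prop:kramers}.

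\subsection{The graded category}

Put $\zeta=e^{i\pi/8}$. The Ising category is the unitary modular category with simple objects $1,s,f$, where $s\otimes s\cong1\oplus f$ and $d_s=\sqrt2$ (\cite{Ki06}). The twists of $s$ and $f$ are $\zeta$ and $-1$, their monodromy is $-1$, and $c_{f,f}=-1$. The braiding $c_{s,s}$ acts by $\zeta^{-1}$ on $1$ and by $\zeta^3$ on $f$. The algebra $\End(s^{\otimes n})$ is generated by the Jones projections $p_i$ onto the trivial summand of two adjacent factors, and $p_ip_{i\pm1}p_i=\frac12p_i$.

\begin{defn}
Give the category of finite-dimensional $\Z$-graded Hilbert spaces the braiding $\zeta^{-jk}$ in bidegree $(j,k)$ and the twist $\zeta^{-k^2}$ in degree $k$. In its product with the Ising category, write $a_k$ for $a$ placed in degree $k$. Let $\cC$ be the full subcategory with simple objects
\[ 1_k,\ f_k\quad(k\text{ even}),\qquad s_k\quad(k\text{ odd}). \]
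We put
\[ X=s_1,\qquad e=f_4,\qquad I=\{s_{-1},1_0,f_0,s_1,1_2,f_2\},\qquad \Omega=\sum_{a\in I}d_a\,a. \]
\end{defn}

The object $e$ will become the electron, so the degree is four times the charge.

\begin{lem}\label{lem:cat}
The following assertions hold.
\begin{itemize}
\item[\rm(i)] The object $e$ is invertible and transparent, and $c_{e,e}=-1$. Each simple object is isomorphic to $e^n\otimes a$ for a unique pair $(n,a)\in\Z\times I$.
\item[\rm(ii)] In the fusion ring modulo $e=1$ we have $a\Omega=d_a\Omega$, $\bar\Omega=\Omega$ and $\Omega^2=8\Omega$.
\item[\rm(iii)] A meridian coloured $\Omega$ around a strand coloured $b\in I$ acts by $8$ if $b=1_0$, and by $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(i) The monodromy of $e$ with a simple object of degree $k$ is $(-1)^k\zeta^{-8k}=1$, and $c_{e,e}=-\zeta^{-16}$. The last assertion is read off from the list of simple objects.

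(ii) By Frobenius reciprocity, the coefficient of $c\in I$ in $a\Omega$ is the dimension of $\bar a\otimes c$. Duality permutes the classes modulo $e$, and $\sum_{a\in I}d_a^2=8$.

(iii) A meridian coloured $a$ acts by a scalar $\chi_b(a)$, and $\chi_b$ is a ring homomorphism with $\chi_b(e)=1$. By (ii), $\chi_b(\Omega)=0$ unless $\chi_b(X)=\sqrt2$. For $b\ne1_0$ we have $\chi_b(X)\in\{0,-\sqrt2,\pm i\sqrt2\}$.
\end{proof}

\subsection{Complex conjugation}

Since $X$ and $\bar X$ generate $\cC$, we may take its objects to be direct sums of pairs $(w,p)$, where $w$ is a word in $X,\bar X$ and $p\in\End(w)$ is an orthogonal projection.

\begin{prop}
There is an antilinear strict monoidal $*$-functor $\tau\colon\cC\to\cC$ with $\tau^2=\mathrm{id}$ which preserves degrees, braidings and twists. The objects in $I$ can be chosen so that $\tau$ exchanges $1_2$ and $f_2$ and fixes the other four.
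\end{prop}

\begin{proof}
The twist of $X$ is $1$, and $c=c_{X,X}$ has the eigenvalues $e^{\mp i\pi/4}$ on $1_2$ and $f_2$. Hence
\[ c+c^{-1}=\sqrt2. \]
By induction on crossings, every oriented framed link coloured $X$ evaluates to a real number.

The Jones projections are polynomials in braidings, so braids span $\End(X^{\otimes n})$. By duality, tangles span $\Hom(w,w')$ for all words $w,w'$. The scalar product $\tr(t^*t')$ of two tangles is a link evaluation, hence real. Therefore $\tau(\sum\lambda_it_i):=\sum\bar\lambda_it_i$ is well defined. It respects composition, tensor products and adjoints, because tangles are closed under these operations. We extend it by $\tau(w,p)=(w,\tau(p))$.

Represent $I$ by $X$, $\bar X$ and the minimal projections of $X\otimes\bar X$ and $X\otimes X$. The projection onto $1_0$ is a real multiple of a tangle, so it and its complement are fixed. The two eigenprojections of $c$ are exchanged.
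\end{proof}

\begin{prop}\label{prop:kramers}
There is a unitary $u\colon e\to\tau(e)$, and every such $u$ satisfies $\tau(u)u=-1$.
\end{prop}

\begin{proof}
The object $\tau(e)$ has degree $4$ and twist $-1$, so it is isomorphic to $e$. Write $\tau(u)u=\lambda$. Applying $\tau$ shows that $\lambda=\pm1$. The antilinear map $g\mapsto\tau(g)u$ of the two-dimensional space $\Hom(e,X^{\otimes4})$ has square $\lambda$, and it commutes with all braids.

Let $j_1,j_2$ be the squares of the first two braid generators, so that $j_k=i(1-2p_k)$. In $\End(X^{\otimes3})\cong M_2(\C)$, the $p_k$ have rank one and $\tr(p_1p_2)=\frac12$. Thus $j_k^2=-1$ and $j_1j_2=-j_2j_1$. If $\lambda=1$, the quaternions would act on a real plane, which is impossible.
\end{proof}

As $H^3(\Z,\mathrm U(1))=0$, we can fix objects $e^n$, $n\in\Z$, with $e^0=1_0$ and $e^1=e$, and a unital associative system of unitaries
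\[ m_{j,k}\colon e^j\otimes e^k\to e^{j+k}. \]
As $H^2(\Z,\mathrm U(1))=0$, there are unitaries $u_n\colon e^n\to\tau(e^n)$ with $\tau(m_{j,k})(u_j\otimes u_k)=u_{j+k}m_{j,k}$. By multiplicativity, Lemma~\ref{lem:cat}(i) and Proposition~\ref{prop:kramers} give
\begin{equation}\label{eq:signs}
m_{k,j}\,c_{e^j,e^k}=(-1)^{jk}m_{j,k},\qquad \tau(u_n)u_n=(-1)^n.
\end{equation}

\section{Construction of the Hamiltonian}\label{sec:2}

We first allow all simple objects as edge labels. Then we divide by a free action which moves electrons along edges. The quotient has finite-dimensional sites.

\subsection{Skein modules}

Let $M$ be a compact oriented $3$-manifold with finitely many coloured framed boundary points. Its {\it skein module} $\Sk(M)$ is spanned by the $\cC$-coloured ribbon graphs ending in these points, modulo the relations which hold in embedded balls. We use the following standard facts (cf.\ \cite{Tu94,WW12}).
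\begin{itemize}
\item The skein module of a ball is the corresponding morphism space.
\item Cutting along a properly embedded disc gives the direct sum over all simple colours of one strand crossing the disc.
\item Attaching a $2$-handle imposes the relations of sliding strands over the attaching curve. Attaching a $3$-handle changes nothing.
\end{itemize}
If there are no boundary points, the degrees of the colours grade $\Sk(M)$ by $H_1(M,\Z)$. For an oriented simple closed curve $\gamma\subset\partial M$, we write $y\cup\gamma(a)$ for the skein $y$ with $\gamma$ added in a collar, coloured $a$ and framed by the surface.

The next lemma is the usual sliding property, taken modulo $e$.

\begin{lem}\label{lem:slide}
Let $\gamma_1,\dots,\gamma_k\subset\partial M$ be disjoint, and let $\phi$ be a linear map on $\Sk(M)$ with $\phi(y\cup\gamma_i(e))=\phi(y)$ for all $i,y$. Then $y\mapsto\phi(y\cup\bigcup_i\gamma_i(\Omega))$ factors through the skein module of $M$ with $2$-handles attached along the $\gamma_i$.
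\end{lem}

\begin{proof}
It suffices to treat one curve $\gamma$. Let $y'$ arise from $y$ by sliding over $\gamma$ a strand which runs beside a short arc of $\gamma$. For simple $a,b$, define $y(a,b)$ by fusing the strand into this arc, colouring the arc $b$ and the rest of $\gamma$ with $a$, and summing over trace-dual bases at the two new vertices. Semisimplicity gives
\[ y\cup\gamma(a)=\sum_bd_b\,y(a,b),\qquad y'\cup\gamma(b)=\sum_ad_a\,y(a,b). \]
Since $e$ is invertible and transparent, $y(e\otimes a,e\otimes b)=y(a,b)\cup\gamma(e)$. So $\phi(y\cup\gamma(\Omega))$ and $\phi(y'\cup\gamma(\Omega))$ both equal the sum of $d_ad_b\,\phi(y(a,b))$ over all pairs $(a,b)$ modulo simultaneous multiplication by $e$.
\end{proof}

\subsection{Vertex spaces and loop operators}

Let $N\subset\T^3$ be a thin, translation invariant neighbourhood of the lattice graph. Discs at the midpoints of the edges cut it into balls $N_v$. On each $\partial N_v$ we mark one further point, in the direction $(1,1,1)$.

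\begin{defn}
Label the three incoming half-edges at $v$ by $a_1,a_2,a_3$ and the outgoing ones by $a_4,a_5,a_6$. Colour the marked point $e^q$. A coupon, placed in the same way in each ball, identifies $\Sk(N_v)$ with
\[ \Hom(e^q\otimes a_1\otimes a_2\otimes a_3,\ a_4\otimes a_5\otimes a_6). \]
We give this space the scalar product $(d_{a_1}\cdots d_{a_6})^{-1/2}\tr(g^*g')$. Let $\tilde V$ be the orthogonal algebraic sum of these spaces over all $q\in\Z$ and all labels $e^n\otimes a$ with $a\in I$. Let $V\subset\tilde V$ be the part where all labels lie in $I$.

Applying $\tau$, and then the $u_n$ at all seven points, defines an antiunitary operator $T$ on $\tilde V$.
\end{defn}

On a non-zero summand, $4q$ is the total outgoing degree minus the total incoming degree. Hence $V$ is finite-dimensional, with $|q|\le2$. The operator $T$ preserves $V$ and $q$, and \eqref{eq:signs} gives $T^2=(-1)^q$ on $V$.

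For a set $\cE$ of edges, let $\tilde\cK_\cE\subset\bigotimes_v\tilde V$ be the subspace where the two halves of each edge in $\cE$ have equal labels and all other labels lie in $I$. Put $\cK_\cE=\tilde\cK_\cE\cap\bigotimes_vV$. Let $N_\cE$ be obtained by gluing the balls along the edges in $\cE$. Then $\tilde\cK_\cE$ is the sum of the modules $\Sk(N_\cE)$ over all boundary colours.

A curve $\gamma\subset\partial N_\cE$ defines the {\it loop operators} $\tilde B_\gamma^ay=y\cup\gamma(a)$. They preserve every $q_v$, act only at the vertices visited by $\gamma$, and change only the labels of edges traversed by $\gamma$. Operators of disjoint curves commute, and
\begin{equation}\label{eq:loops}
\tilde B_\gamma^a\tilde B_\gamma^b=\tilde B_\gamma^{a\otimes b},\qquad
(\tilde B_\gamma^a)^*=\tilde B_\gamma^{\bar a},\qquad
T\tilde B_\gamma^aT^{-1}=\tilde B_\gamma^{\tau(a)}.
\end{equation}
The first two relations are standard for Walker--Wang models (\cite{G-S24}, \cite[\S5]{JNP25}) and involve only finitely many colours at a time. We recall the reason for the second. The scalar product glues one skein to the mirror image of another, projects to the unit object across each doubled disc, and evaluates. A curve on the common boundary can be pushed to either side. The third relation holds because the $u_n$ cancel across glued edges, so that $T$ applies $\tau$ to the whole graph.

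We write $\gamma_p=p\cap\partial N$ for a plaquette $p$, oriented like $\partial p$. These curves are pairwise disjoint.

\subsection{Moving electrons along edges}

For a half-edge $h$, fix a framed arc in $N_v$ between the marked point and the disc of $h$. Let $\alpha_h\colon\tilde V\to\tilde V$ add this arc, coloured $e$ and oriented like $h$, and merge its ends from the left with the existing ends by means of $m$. Here we identify $\bar e$ with $e^{-1}$. The operator $\alpha_h$ is unitary. It replaces the label $e^n\otimes a$ of $h$ by $e^{n+1}\otimes a$, and it changes $q$ by $+1$ or $-1$ according as $h$ is outgoing or incoming. Since $m$ is associative, adding the reversed arc gives a constant multiple of $\alpha_h^{-1}$.

\begin{lem}
For distinct half-edges at one vertex, $\alpha_h\alpha_{h'}=-\alpha_{h'}\alpha_h$. After multiplication by a phase, each $\alpha_h$ commutes with $T$.
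\end{lem}

\begin{proof}
Since $e$ is transparent, the two products differ only by an exchange of the two new ends at the marked point. This gives $-1$, by associativity and \eqref{eq:signs}. The compatibility of the $u_n$ with $m$ shows that $T\alpha_hT^{-1}=\mu_h\alpha_h$ for a constant phase $\mu_h$. We multiply $\alpha_h$ by a square root of $\mu_h$.
\end{proof}

We now treat $(-1)^{q_v}$ as fermion parity. For $h$ at $v$, put $\hat\alpha_h=\alpha_h\prod_{w<v}(-1)^{q_w}$. These operators anticommute for any two distinct half-edges of the lattice. For an edge $l$ with outgoing half $h$ and incoming half $h'$, define
\[ A_l=\lambda_l\,\hat\alpha_h\hat\alpha_{h'}, \]
with a sign $\lambda_l$ chosen below. The $A_l$ commute with each other, with $T$ and with $\sum_vq_v$. For an integral $1$-chain $n$ we write $A^n=\prod_lA_l^{n_l}$.

For $l\in\cE$, the operator $A_l$ adds an $e$-arc between two marked points, up to a phase depending only on the $q_v$. It therefore commutes with all loop operators.

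\begin{lem}\label{lem:cycle}
{\rm(i)} Let $n$ be a closed edge path in $\cE$, and let $K\subset N_\cE$ be a framed knot homotopic to it. Then $A^n$ is a constant non-zero multiple of the insertion of $K$, coloured $e$.

{\rm(ii)} The signs $\lambda_l$ can be chosen with period $2$ so that $A^{\partial p}=\tilde B^e_{\gamma_p}$ for all $p$.
\end{lem}

\begin{proof}
(i) At the cost of a constant sign, group the factors $\hat\alpha_h^{\pm1}$ into pairs, one for each passage through a vertex, with the factor raising $q_v$ acting first. The parity factors cancel in each pair. By associativity, the two new ends at the marked point are joined through $m_{-1,1}$, whatever $q_v$ is. So the product inserts a closed $e$-strand along $n$, times a constant. Crossing changes of this strand have no effect, and a change of framing gives a constant sign.

(ii) First take all $\lambda_l=1$. By (i), $A^{\partial p}=\epsilon_{ij}\tilde B^e_{\gamma_p}$, where the constant depends only on the directions $i<j$ of $p$. Both operators are unitary and commute with $T$, so $\epsilon_{ij}=\pm1$. For the edge leaving $v$ in direction $j$, now take $\lambda_l=\prod_{i<j}\epsilon_{ij}^{v_i}$. The product of these signs around $p$ is $\epsilon_{ij}$.
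\end{proof}

We have the orthogonal decomposition $\tilde\cK_\cE=\bigoplus_{n\in\Z^\cE}A^n\cK_\cE$. Define
\[ \pi\colon\tilde\cK_\cE\to\cK_\cE,\quad\pi(A^nx)=x,\qquad B_\gamma^a=\pi\tilde B_\gamma^a|_{\cK_\cE}. \]
A loop operator is a Laurent polynomial in the $A_l$ with coefficients in $\End(\cK_\cE)$, and $B_\gamma^a$ is its value at $A_l=1$. Evaluation is a $*$-homomorphism. Hence $\pi\tilde B_\gamma^a=B_\gamma^a\pi$, the relations \eqref{eq:loops} hold for the $B_\gamma^a$, and operators of disjoint curves commute. In addition, $B^e_{\gamma_p}=1$. These definitions are compatible with enlarging $\cE$.

\subsection{The projections}

On $\bigwedge^k\C^{2r}$, time reversal is a real structure for even $k$ and a quaternionic structure for odd $k$. Since $T^2=(-1)^q$ on $V$, for large $r$ there is an isometric embedding $V\subset\cF_v$ which commutes with $T$ and satisfies $n_v=q+n_0$. Here $n_0$ is a suitable even number, for instance $4$. We fix such an embedding. It turns the factors $(-1)^{q_w}$ above into the Jordan--Wigner signs of $\cF$.

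We extend $B_\gamma^a$ by zero to those states in which a vertex visited by $\gamma$ lies in $V^\perp$, or an edge traversed by $\gamma$ has unequal labels. It then becomes an even operator on $\cF$, supported on the vertices visited by $\gamma$ and commuting with $Q$.

\begin{defn}
Let $P_v$ be the projection onto $V\subset\cF_v$. Let $P_l$ be the projection onto the states in which both ends of $l$ lie in $V$ and its two labels agree. Put
\[ P_p=\frac18\sum_{a\in I}d_aB^a_{\gamma_p},\qquad
H=\sum_v(1-P_v)+\sum_l(1-P_l)+\sum_p(1-P_p). \]
Let $E_l$ be the degree of the label of $l$ at its initial vertex, extended by zero on $V^\perp$. The {\it cluster charges} are
\[ G_v=n_v-\tfrac14\sum_{l\text{ leaving }v}E_l+\tfrac14\sum_{l\text{ entering }v}E_l. \]
\end{defn}

The $E_l$ and $n_v$ are commuting symmetric one-site operators with integer spectrum.

\begin{thm}\label{thm:model}
The operators $P_v,P_l,P_p$ are mutually commuting, symmetric orthogonal projections, supported on $v,l,p$, respectively. They commute with all $G_v$. The Hamiltonian $H$ has period $2$, and its terms do not depend on $L$.
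\end{thm}

\begin{proof}
By \eqref{eq:loops} and Lemma~\ref{lem:cat}(ii), $P_p$ is an orthogonal projection. All terms commute with $T$ because $\tau$ permutes $I$. The operator $P_p$ commutes with the $P_v$ and $P_l$, since it changes labels only on $\partial p$ and keeps them equal there. Both $P_pP_{p'}$ and $P_{p'}P_p$ vanish unless the labels agree on $\cE=\partial p\cup\partial p'$. On $\cK_\cE$ they coincide, because the two curves are disjoint.

It remains to show $[G_v,P_p]=0$, which is clear for $v\notin p$. On the range of $P_v$, the operator $4(G_v-n_0)$ is the sum, over the edges $l$ entering $v$, of the difference between the degrees of the two labels of $l$. For $l\in\partial p$ this difference vanishes on the range of $P_p$. For the other edges, both labels commute with $P_p$.
\end{proof}

\section{The ground state}\label{sec:3}

We now show that the ground state is unique and locally determined, and we derive the membrane relation which is responsible for $\theta=\pi$. We write $\emptyset$ for the empty skein, which is a product vector in $\cF$.

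\subsection{Existence and uniqueness}

\begin{thm}\label{thm:unique}
The kernel of $H$ is one-dimensional and is spanned by $\prod_pP_p\,\emptyset$. The rest of the spectrum lies in $[1,\infty)$.
\end{thm}

\begin{proof}
Let $\cE$ consist of all edges, and write $\Sk(N)$ for the part of $\tilde\cK_\cE$ where all $q_v=0$. On $\tilde\cK_\cE$ we have $\sum_vq_v=0$, so a suitable $A^n$ moves any given charges to zero. Hence $\pi$ identifies $\cK_\cE$ with the quotient of $\Sk(N)$ by the relations $A^nx=x$, where $n$ runs through the $1$-cycles. The map
\[ \Pi\colon\Sk(N)\to\cF,\qquad\Pi(x)=\prod_pP_p\,\pi(x) \]
therefore has image $\ker H$. By Lemma~\ref{lem:slide}, it factors through $\Sk(\T^3)$.

We first show that $\Pi$ has rank at most one. By the Lickorish--Wallace theorem, there is a framed link in $\T^3$ on which surgery gives $S^3$. Let $M$ be its exterior, with framing curves $\gamma_1,\dots,\gamma_k\subset\partial M$. These are the meridians of a link in $S^3$ with exterior $M$, so they form a basis of $H_1(M,\Z)$. By Lemma~\ref{lem:cycle}(i), $\Pi(y\cup\gamma_i(e))=c_i\Pi(y)$ with constants $c_i\ne0$. Choose a homomorphism $\chi\colon H_1(M,\Z)\to\C^\times$ with $\chi(\gamma_i)^4=c_i^{-1}$, and let it act on $\Sk(M)$ through the grading. Then Lemma~\ref{lem:slide} applies to $\Pi\chi$, and
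\[ \Xi(y)=\Pi\chi\Big(y\cup\bigcup_i\gamma_i(\Omega)\Big) \]
factors through $\Sk(S^3)=\C$.

Any skein $x$ in $\T^3$ can be moved into $M$. Let $\mu_i\subset M$ be meridians of the original link, close to $\partial M$, and put $y=\chi^{-1}(x\cup\bigcup_i\mu_i(\Omega))$. In $\T^3$, the curve $\mu_i$ encircles $\gamma_i$ and nothing else. So Lemma~\ref{lem:cat}(iii) gives $\Xi(y)=8^k\Pi(x)$, and the rank of $\Pi$ is at most one.

Next we show $\Pi(\emptyset)\ne0$. The quadratic form $\zeta^{-k^2}$ descends to a non-degenerate form on $\Z/8$. Thus $\cC$ has a ribbon functor to a modular category with $24$ simple objects. The Reshetikhin--Turaev invariant of that category is a functional $Z$ on $\Sk(\T^3)$ with $Z(\emptyset)=24$ (\cite{Tu94}). Redefine $Z$ to be zero in all non-zero homological degrees.

By Lemma~\ref{lem:cycle}, the operators $A^n$ for cycles $n$ induce an action of $H_1(\T^3,\Z)$ on $\Sk(\T^3)$, and $[n]$ shifts the degree by $4[n]$. Hence the finite sum
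\[ \phi(x)=\sum_{[n]\in H_1(\T^3,\Z)}Z(A^nx) \]
defines a functional on $\cK_\cE$ with $\phi(\emptyset)=24$. Each $\gamma_p$ is a zero-framed unknot in $\T^3$, unlinked from the interior of $N$. So $\phi B^a_{\gamma_p}=d_a\phi$ and $\phi P_p=\phi$. It follows that $\phi(\Pi(\emptyset))=24$. Finally, the spectrum of $H$ consists of non-negative integers.
\end{proof}

We write $\psi$ for the normalized ground state. The formula in the theorem shows that $T\psi=\psi$. It also exhibits $\psi$ as a fermionic tensor network whose bond dimension does not depend on $L$.

\subsection{Local structure}

For a box $R\subset\Lambda$ with sides at most $L/2$, let $P_R$ be the product of all projections $P_v,P_l,P_p$ supported in $R$. Let $R^\circ$ be $R$ without its boundary layer. The following property is the local topological order condition of \cite{BHM10}.

\begin{prop}\label{prop:lto}
If $O$ is supported in $R^{\circ\circ}$, then $P_ROP_R=\la\psi,O\psi\ra P_R$.
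\end{prop}

\begin{proof}
We discard the sites outside $R$ and glue along the edges in $R$. Attaching handles for the plaquettes and cubes of $R$ gives a ball. The marked point of the highest corner $v_0$ lies on its boundary. Moving all charge to $v_0$, we see that the range of $P_R$ is spanned by vectors $P_R\pi(x)$, where $x$ is a skein with $q_v=0$ for $v\ne v_0$. By Lemma~\ref{lem:slide}, this vector depends only on the class of $x$ in the ball. We may thus push $x$ into the boundary layer. Then $\pi(x)=\xi\otimes\emptyset_{R^\circ}$.

Every projection which meets the support of $O$ is supported in $R^\circ$. Therefore
\[ P_ROP_R\pi(x)=P_R(\xi\otimes\eta), \]
where $\eta$ is the component of $OP_{R^\circ}\emptyset_{R^\circ}$ which satisfies the vertex and edge constraints and has trivial labels on all edges between $R^\circ$ and its complement. The sum of the $q_v$ vanishes on $\eta$. Hence $\eta=\pi(y)$ for a combination $y$ of closed graphs, lying in a ball disjoint from $x$. If $c$ is the evaluation of $y$, we get $P_R(\xi\otimes\eta)=cP_R\pi(x)$. The number $c$ does not depend on $x$, and taking the expectation in $\psi$ identifies it.
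\end{proof}

\begin{ex}\label{ex:slab}
At the vertices with $|x_3|>5L/16$, replace $P_v$ by the projection onto $\emptyset_v$, and omit all plaquette terms containing such a vertex. This gives a symmetric commuting projector Hamiltonian for a slab. Its kernel is non-zero, as the functional $\phi$ above shows. For boxes with sides at most $L/4$, the operator $P_ROP_R$ is again a multiple of $P_R$. Indeed, if $R$ meets a surface, we repeat the last proof in the part of $R$ inside the slab, and push $x$ into its five faces other than the surface.
\end{ex}

\subsection{Membranes}

\begin{prop}\label{prop:membrane}
Let $j\in\{1,2\}$, let $0<z<L/4$ be an integer, and put $\Sigma=\{x_j=0,\ |x_3|\le z\}$. Let $F=\prod_li^{E_l}$, the product being taken over the edges in direction $j$ which start in $\Sigma$. There are even contractions $W^\pm$, supported on the rows $\{x_j=0,\ x_3=\pm z\}$, with the following properties.
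\begin{itemize}
\item[\rm(i)] $F\xi=W^+W^-\xi$ whenever $P_p\xi=\xi$ for all $p\subset\Sigma$.
\item[\rm(ii)] $W^\pm$ anticommutes with $i^{E_l}$ if $l$ is an edge of its row, and commutes with all other $E_l$.
\end{itemize}
\end{prop}

\begin{proof}
The object $\nu=1_2$ is invertible. So antiparallel $\nu$-strands can be reconnected, and a trivial $\nu$-circle has the value $1$. By a handle decomposition, inserting $\nu$ along the whole oriented boundary of a compact subsurface of $\partial N$ is the identity. Marked points do not interfere, since $e$ is transparent.

Apply this to $\partial N\cap\{0\le x_j\le\frac13,\ |x_3|\le z+\frac13\}$. Its boundary consists of the $\gamma_p$ for $p\subset\Sigma$, one meridian of each edge occurring in $F$, and two curves $\gamma^\pm$ which run once along the two rows. The $\gamma_p$ act trivially on $\xi$ by Lemma~\ref{lem:cat}(ii). The monodromy of $\nu$ with an object of degree $k$ is $(-i)^k$. After replacing $\nu$ by $\bar\nu$ if necessary, the meridians therefore act by $F^{-1}$. This proves (i) with $W^\pm=B^\nu_{\gamma^\pm}$. These operators change the degree on each edge of their row by $2$ modulo $4$, and they change no other label. This proves (ii).
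\end{proof}

\section{The magnetoelectric angle}\label{sec:4}

In this section we terminate the model by an arbitrary gapped surface, which need not be solvable or time reversal invariant. We then compare the Hall conductance of the surface with the algebra of flux insertions.

\subsection{Quasi-local operators}

From now on all objects depend on $L$, and all norms are polynomially bounded in $L$. Estimates are uniform in sites and auxiliary parameters. We write $O\approx O'$ if $\|O-O'\|$ decays faster than every power of $L$.

An operator is {\it localized near} $S$ if, for every $\varepsilon>0$, it is $\approx$ an even operator supported within distance $L^\varepsilon$ of $S$. Two sets are {\it far apart} if their distance is at least a fixed multiple of $L$. A {\it local Hamiltonian} is a sum $H'=\sum_vh_v$, where $h_v$ is hermitian, localized near $v$, and of norm at most $C_\varepsilon L^\varepsilon$ for every $\varepsilon>0$. It is {\it gapped} if its lowest eigenvalue is separated from the others by a constant $\Delta>0$. We then write $P$ for the ground state projection and $\la O\ra=\tr(PO)/\tr P$. An operator $M$ is {\it unitary on the ground states} if $MP\approx uP$ for a unitary $u$ of $P\cF$.

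\begin{lem}\label{lem:local}
Let $H'$ be a local Hamiltonian, and let $O_1,O_2$ be localized near sets $S_1,S_2$ which are far apart.
\begin{itemize}
\item[\rm(i)] For bounded $t$, the operator $O_1(t)=e^{itH'}O_1e^{-itH'}$ is localized near $S_1$. So is $\int w(t)O_1(t)\,dt$, if $|w|$ is bounded by a power of $L$ times a fixed rapidly decreasing function. Up to $\approx$, these operators do not depend on the terms of $H'$ far from $S_1$. The statements for bounded $t$ also hold for time-dependent $H'$.
\item[\rm(ii)] If $H'$ is gapped, then $PO_1(1-P)O_2P\approx0$. If moreover $O_1,O_2$ are contractions and $O_1O_2$ is unitary on the ground states, then so are $O_1$ and $O_2$.
\item[\rm(iii)] If $O_1,O_2$ are hermitian and $Q'$ is the charge of a region, then
\[ e^{2\pi i(Q'+O_1+O_2)}\approx e^{2\pi i(Q'+O_1)}e^{2\pi i(Q'+O_2)}, \]
and the two factors are localized near $S_1$ and $S_2$.
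\end{itemize}
\end{lem}

\begin{proof}
(i) We use the Lieb--Robinson bound for even interactions (\cite{NSY18}). Suppose that the terms have radius $\rho\ge1$ and norm at most $J$. Deleting those at distance more than $d$ from the support of an observable then changes its evolution by at most a polynomial factor times $\exp(cJ\rho^3|t|-d/2\rho)$. Truncate so that $\rho,J,|t|\le L^\delta$, and take $d=L^{7\delta}$, with $\delta>0$ arbitrary.

(ii) This is the clustering argument of \cite{HK06}. Choose $w$ as in (i) such that $\int w(t)e^{it\omega}dt$ equals $1$ on $[\Delta,2\|H'\|]$ and $0$ for $\omega\le0$. Then $O=\int w(t)O_2(t)\,dt$ satisfies $OP=(1-P)O_2P$ and $PO=0$. Hence $PO_1(1-P)O_2P=P[O_1,O]P\approx0$. In the second situation, the product of the contractions $PO_kP$ is almost unitary. So each of them is almost unitary, and this forces $(1-P)O_kP\approx0$.

(iii) Pass to the interaction picture. Conjugation by $e^{itQ'}$ preserves supports, and $e^{2\pi iQ'}=1$.
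\end{proof}

For gapped $H'$, fix a real, odd, bounded and rapidly decreasing function $w_0$ with $\int w_0(t)e^{it\omega}dt=(i\omega)^{-1}$ for $|\omega|\ge\Delta$ (cf.\ \cite{BMNS12}). Put
\[ \cI O=\int w_0(t)O(t)\,dt,\qquad \bar O=O-\cI(i[H',O]). \]
Then $\bar O$ commutes with $P$, and $\bar OP=POP$.

\subsection{Gapped slabs}

We call $\{|x_3|\le L/4\}$ the {\it bulk}, $\{|x_3|\ge3L/8\}$ the {\it exterior}, and $S^\pm=\{L/4<\pm x_3<3L/8\}$ the two {\it surfaces}. Write $H=\sum_vH_v$, where $H_v$ collects the terms whose lowest corner is $v$.

\begin{defn}\label{def:slab}
A {\it gapped slab} is a gapped local Hamiltonian $H'=\sum_vh_v$ with $[h_v,Q]=0$ and the following properties.
\begin{itemize}
\item[(a)] For $v$ in the bulk, $h_v\approx H_v$ and $H_vP\approx0$.
\item[(b)] For $v$ in the exterior, $[h_v,n_w]\approx0$ for all $w$.
\item[(c)] $POP\approx\la O\ra P$ if $O$ is localized near a segment of length $L/8$ in direction $3$.
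\end{itemize}
\end{defn}

Condition (c) is automatic if the ground state is unique. The Hamiltonian of Example~\ref{ex:slab} is a gapped slab.

For $j=1,2$, let $Q_j$ be the charge in $\{0<x_j\le L/2\}$. The current through the plane $x_j=0$ and the operator inserting one flux quantum are
\[ J_j=\sum_{|v_j|\le L/8}i[h_v,Q_j],\qquad\Phi_j=e^{2\pi i(Q_j-\cI J_j)} \]
(\cite{HM15,BBDF21}). Parts (iii) and (ii) of Lemma~\ref{lem:local}, applied to $e^{2\pi i\bar Q_j}$, show that $\Phi_j$ is unitary on the ground states.

Let $J_1^{\rm up}$ be the part of the sum $J_1$ with $0\le v_3\le L/2$. The {\it Hall conductance of the upper surface} is the response of this current to a uniform electric field in direction $2$. With the reduced resolvent $\mathcal R$ of $H'$, it is given by the Kubo formula
\begin{equation}\label{eq:kubo}
\sigma=2\pi i\,\la J_1^{\rm up}\mathcal R^2J_2-J_2\mathcal R^2J_1^{\rm up}\ra=2\pi i\,\la[\cI J_1^{\rm up},\cI J_2]\ra.
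\end{equation}

\begin{defn}\label{def:angle}
A gapped slab has {\it magnetoelectric angle} $\theta$ if there are contractions $M_j^\pm$, localized near $\{L/16\le\pm x_3\le3L/8\}$, with
\[ \Phi_jP\approx M_j^+M_j^-P,\qquad M_1^+M_2^+P\approx e^{i\theta-2\pi i\sigma}M_2^+M_1^+P. \]
\end{defn}

\begin{rem}\label{rem:angle}
By Lemma~\ref{lem:local}(ii), the $M_j^\pm$ are unitary on the ground states. There the group commutator of $M_1^+$ and $M_2^+$ agrees with that of $\Phi_1$ and $M_2^+$, and also with that of $M_1^+$ and $\Phi_2$. So $\theta$ does not depend on the factorizations. For a two-dimensional layer in vacuum one has $M_j^+=\Phi_j$ and $\theta=0$; this is the braiding relation of \cite{BBDF21}. If the ground state is unique, the definition reduces to the usual one, namely $\sigma\in\frac\theta{2\pi}+\Z$ up to $\approx$.
\end{rem}

\subsection{Surface currents}

The cluster charges allow us to remove the bulk currents. Let $D_j=\frac14\sum_lE_l$, the sum being taken over the edges in direction $j$ which start in $\{x_j=0,\ |x_3|\le5L/16\}$. Put
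\[ Z_j=Q_j+D_j,\qquad k_{j,v}=\cI(i[h_v,Z_j]),\qquad X_j=\bar Z_j=Z_j-\sum_vk_{j,v}. \]
Near the bulk, and away from the plane $x_j=L/2$, the operator $Z_j$ agrees with the sum of the $G_v$ over $0<v_j\le L/2$. By Theorem~\ref{thm:model} and Definition~\ref{def:slab}, we thus have $k_{j,v}\approx0$ if $|v_j|\le L/8$ and $v\notin S^+\cup S^-$.

Let $K_j^\pm$ be the sum of the $k_{j,v}$ with $|v_j|\le L/8$ and $v\in S^\pm$. Let $K_j'$ be their sum over $|v_j|>L/8$. By charge conservation, $K_j^\pm$ is localized near $\Gamma_j^\pm=S^\pm\cap\{x_j=0\}$, and $K_j'$ is localized near $\{x_j=L/2\}$. We have
\begin{equation}\label{eq:split}
X_j\approx Z_j-K_j^+-K_j^--K_j',\qquad\bar Q_j\approx Q_j-\cI J_j-K_j'.
\end{equation}
Now $\la[Y,O]\ra=0$ whenever $Y$ commutes with $P$. For $O$ localized near a point $w$, it follows that
\begin{align}
\la[K_j^+,O]\ra&\approx\la[Z_j,O]\ra&&\text{if }\mathrm{dist}(w,\Gamma_j^+)\le L/8,\label{eq:ward1}\\
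\la[O,\cI J_2]\ra&\approx\la[O,Q_2]\ra&&\text{if }|w_2|\le L/4.\label{eq:ward2}
\end{align}
For the remaining $w$, the left sides are $\approx0$ by locality. In particular, both left sides are $\approx0$ for every $O=E_l$.

\begin{lem}\label{lem:sigma}
We have $\sigma\approx2\pi i\,\la[K_1^+,K_2^+]\ra$.
\end{lem}

\begin{proof}
Let $D$ be the part of $D_1$ with $x_3\ge0$. Substituting $Q_j=Z_j-D_j$ gives
\[ \cI J_1^{\rm up}\approx K_1^+-D+\bar D+\cI J,\qquad\cI J_2\approx K_2^++K_2^--D_2+\bar D_2, \]
where $J$ is a sum of terms $\pm\frac i4[H_v,E_l]$ within bounded distance of the line $x_1=x_3=0$.

Let $O$ be the image of one such term under $\cI$. By Lemma~\ref{lem:local}(i), we may compute it with $H$ in place of $H'$. Then $O$ is hermitian, and it commutes with $T$ because $w_0$ is odd. Proposition~\ref{prop:lto} and condition (a) give $\la[O,Q_2]\ra\approx\la\psi,[O,Q_2]\psi\ra$. This number is imaginary by hermiticity and real by time reversal, so it vanishes.

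By \eqref{eq:ward2}, neither $\cI J$ nor $D$ contributes to \eqref{eq:kubo}, and neither does $\bar D$. Thus $\sigma\approx2\pi i\la[K_1^+,\cI J_2]\ra$. Here $D_2$ drops out by \eqref{eq:ward1}, $\bar D_2$ commutes with $P$, and $K_2^-$ is localized far from $\Gamma_1^+$.
\end{proof}

Put $z_1=L/16$ and $z_2=L/8$. Split $D_j=D_j^++D_j^0+D_j^-$ according as $x_3>z_j$, $|x_3|\le z_j$ or $x_3<-z_j$. Let $R=S^+\cap\{|x_1|,|x_2|\le L/8\}$, and define
\[ Y_j=Q_j+D_j^+-\sum_{v\in R}k_{j,v},\qquad U(s,t)=e^{isY_1}e^{itY_2}e^{-isY_1}e^{-itY_2}. \]

\begin{lem}\label{lem:stokes}
We have $U(2\pi,2\pi)P\approx e^{-2\pi i\sigma}P$.
\end{lem}

\begin{proof}
Put $C=[Y_1,Y_2]$. Since $D_j-D_j^+$ is supported far from $R$,
\[ C\approx\sum_{v,w\in R}[k_{1,v},k_{2,w}]-\sum_{w\in R}[Z_1,k_{2,w}]-\sum_{v\in R}[k_{1,v},Z_2]. \]
The $k_{j,v}$ commute with $Q$, so $C$ is localized near the segment $\Gamma_1^+\cap\Gamma_2^+$. By \eqref{eq:ward1} and locality, each of the three sums has expectation $\approx\la[K_1^+,K_2^+]\ra$. Hence Lemma~\ref{lem:sigma} gives $\la C\ra\approx i\sigma/2\pi$.

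The operator $[X_1,X_2]$ commutes with $P$. It has the same expansion with unrestricted sums, so $C'=[X_1,X_2]-C$ is localized far from the segment. By Lemma~\ref{lem:local}(ii),
\[ PC^*(1-P)CP=-PC^*(1-P)C'P\approx0. \]
Together with condition (c), this yields $CP\approx\la C\ra P$.

Differentiation gives
\[ U(s,t)^*\partial_sU(s,t)=-\int_0^t\Ad\big(e^{itY_2}e^{isY_1}e^{-it'Y_2}\big)(C)\,dt'. \]
Up to $\approx$, the local Hamiltonians $Y_j$ and $X_j$ differ only far from the segment. So we may replace $Y_j$ by $X_j$ on the right side. As $X_j$ commutes with $P$, we obtain $\partial_sU\,P\approx-t\la C\ra UP$. Therefore $U(s,t)P\approx e^{-st\la C\ra}P$.
\end{proof}

\subsection{Computation of the angle}

We can now prove the main result.

\begin{thm}\label{thm:angle}
Every gapped slab of $H$ has magnetoelectric angle $\pi$.
\end{thm}

\begin{proof}
Put $V_j^\pm=e^{2\pi i(Q_j+D_j^\pm-K_j^\pm)}$ and $\Phi_j'=e^{2\pi i(Q_j-K_j')}$. The unitary $V_j^\pm$ is localized near $\{x_j=0,\ z_j\le\pm x_3\le3L/8\}$. Up to $\approx$, the operator $D_j^0$ commutes with every summand of $X_j$ in \eqref{eq:split}. Hence Lemma~\ref{lem:local}(iii) gives
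\[ e^{2\pi iX_j}\approx\Phi_j'V_j^+V_j^-e^{2\pi iD_j^0},\qquad e^{2\pi i\bar Q_j}\approx\Phi_j'\Phi_j. \]
We have $X_j=\bar Q_j+\bar D_j$, and $\bar D_jP\approx\la D_j\ra P$ by (c). So the two left sides agree on $P\cF$ up to a phase. Proposition~\ref{prop:membrane} with $z=z_j$ gives $e^{2\pi iD_j^0}P\approx W_j^+W_j^-P$. Cancelling $\Phi_j'$, we obtain
\[ \Phi_jP\approx M_j^+M_j^-P,\qquad M_j^+=V_j^+W_j^+, \]
where $M_j^-$ is $V_j^-W_j^-$ times a phase.

From now on we omit the superscript $+$ on $M,V,W$. The row of $W_1$ lies at height $L/16$, far from the supports of $V_2$ and $W_2$. Thus $M_1M_2\approx V_1V_2W_1W_2$.

The row of $W_2$ lies at height $L/8$ and runs in direction $1$. Exactly one of its edges occurs in $D_1^+$, so $W_2$ anticommutes with $e^{2\pi iD_1^+}$. The interaction picture shows that $e^{-2\pi iD_1^+}V_1$ is localized near $\Gamma_1^+$, which is far from this row. Hence $M_2M_1\approx-V_2V_1W_1W_2$, and
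\begin{equation}\label{eq:anti}
M_1M_2\approx-(V_1V_2V_1^*V_2^*)\,M_2M_1.
\end{equation}

By the interaction picture and Lemma~\ref{lem:local}(i), the unitary $e^{-2\pi iY_j}V_j$ is localized near $\Gamma_j^+\setminus R$. Let $j'=3-j$. That set is far from the plane $x_{j'}=0$, near which both $V_{j'}$ and $e^{2\pi iY_{j'}}$ are localized. These correction factors therefore cancel from the group commutator, and
\[ V_1V_2V_1^*V_2^*\approx U(2\pi,2\pi). \]
Finally, $M_2M_1$ is unitary on the ground states by Lemma~\ref{lem:local}(ii). So \eqref{eq:anti} and Lemma~\ref{lem:stokes} give $M_1M_2P\approx-e^{-2\pi i\sigma}M_2M_1P$.
\end{proof}

\begin{cor}\label{cor:half}
If a gapped slab has a unique ground state, then $\mathrm{dist}(\sigma,\frac12+\Z)\approx0$. If all terms of a gapped slab commute with $T$, then its ground state is degenerate for large $L$.
\end{cor}

\begin{proof}
The first assertion follows from Remark~\ref{rem:angle}. In the second situation both currents are odd under $T$. Then $\la J_1^{\rm up}\mathcal R^2J_2\ra$ is real and $\sigma=0$, which excludes a unique ground state.
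\end{proof}

\section{Symmetric deformations}\label{sec:5}

In this last section we draw two consequences which do not refer to surfaces.

\subsection{Gapped paths}

A {\it symmetric gapped path} is a piecewise $C^1$ family $H(t)=\sum_vh_v(t)$, $0\le t\le1$, with symmetric terms, unique ground states and a uniform gap, such that $H(t)$ and $\dot H(t)$ are local Hamiltonians. A state has {\it frozen charges} if it is an eigenvector of every $n_v$. This covers atomic insulators, and also Mott insulators with an arbitrary state of the spins.

\begin{thm}\label{thm:nontrivial}
No symmetric gapped path joins $H$ to a Hamiltonian whose ground state has frozen charges. This remains true after adding orbitals in a symmetric atomic state.
\end{thm}

\begin{proof}
Suppose that there is such a path. Its ground state is transported by the evolution generated by $\sum_v\cI_t\dot h_v(t)$, where $\cI_t$ is formed with $H(t)$ (\cite{BMNS12}). The terms of this generator commute with $Q$ and are odd under $T$. Keep only those with $|v_3|\ge5L/16$, and let $U$ be the resulting symmetric unitary at time $1$.

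By Lemma~\ref{lem:local}(i), $UH_vU^*\approx H_v$ in the bulk. Moreover, up to $\approx$, the vector $U\psi$ is an eigenvector of each $n_w$ with $|w_3|\ge11L/32$. Let $h_v$ be the average of $UH_vU^*$ over the compact torus generated by these $n_w$. Then $h_v$ is symmetric and localized near $v$.

Let $P_0$ be the projection onto $U\psi$. We have $UHU^*\ge1-P_0$ and $UHU^*P_0=0$, and the torus fixes $P_0$ up to $\approx$. So both relations hold up to $\approx$ for $H'=\sum_vh_v$. By the min-max principle, $H'$ is gapped and has a unique ground state with $P\approx P_0$. Conditions (a) and (b) of Definition~\ref{def:slab} hold by construction. This contradicts Corollary~\ref{cor:half}.

Adding atomic orbitals amounts to choosing other embeddings $V\subset\cF_v$. The stacked Hamiltonian and the new $H$ have the same ground state, so linear interpolation joins them.
\end{proof}

Solvable models with finite symmetry group are often obtained by applying a symmetric unitary of bounded range to a product state. For the two-dimensional analogue of the following question, see \cite[\S IV]{Me19}. The vacuum rules out this method here.

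\begin{cor}
There is no family of symmetric unitaries $U$, with $\Ad(U)$ and $\Ad(U^*)$ enlarging supports by a bounded distance, which maps a symmetric atomic state $\psi_0$ to $\psi$.
\end{cor}

\begin{proof}
Add a second copy of all orbitals. Let $R_t$ be the second quantization of the real rotation by the angle $t$ between the two copies. Then
\[ U_t=(U\otimes1)R_t(U^*\otimes1)R_t^*,\qquad0\le t\le\pi/2, \]
is a path of symmetric unitaries of bounded range from $1$ to $U\otimes U^*$. The Fock vacuum $\omega$ spans $\ker Q$, so $U$ fixes it up to a phase. Conjugating an atomic Hamiltonian by $U_t$ thus gives a symmetric gapped path from $\psi_0\otimes\omega$ to $\psi\otimes\omega$. Followed by a linear interpolation, this contradicts Theorem~\ref{thm:nontrivial}.
\end{proof}

\subsection{Further problems}

\subsubsection{Comparison with band insulators}

According to the physical classification in \cite{WPS14}, there are four phases with $\theta=\pi$. They differ by stacking with neutral spin systems, for which commuting projector models are known (cf.\ \cite{PV15}). Granting this classification, each of the four phases, including that of the band insulator, contains a commuting projector Hamiltonian. Since $\tau$ fixes the anyon $X$, the analysis in \cite{Me15} suggests that $H$ itself lies in the phase of the band insulator. Neither statement is proved here. Can one construct a symmetric gapped path from $H$ to a free electron Hamiltonian?

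\subsubsection{Non-degenerate surfaces}

The only gapped slab that we have constructed is the symmetric one in Example~\ref{ex:slab}. It has $\sigma=0$, and its angle is visible in the anticommutation of the two flux insertions. A surface with a unique ground state has to break time reversal and carry a half-integer Hall conductance. It would be interesting to find such a surface with a rigorous proof of its gap.

\end{document}
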